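\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\ad}{{\rm ad}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\h}{\hat{\mathcal H}}
\newcommand{\La}{\Lambda^2}

\title[$2$-generated axial algebras in characteristic $5$]{On $2$-generated axial algebras of Monster type in characteristic $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Franchi and Mainardis constructed a cover $\h$ of the Highwater algebra in characteristic $5$, and stated that a primitive $2$-generated symmetric axial algebra of Monster type $(2,\frac12)$ whose axes have mutual projections $1$ is a quotient of $\h$. We find the exact range in which this holds, without assuming symmetry: it is true in axial dimension at most $11$, and false in every axial dimension from $12$ on. The obstruction is a single alternating map, which we determine. Already in axial dimension $12$, every commutative algebra of countable dimension embeds in a simple algebra of this kind. Thus, in characteristic $5$, the published classification of the primitive $2$-generated algebras of Monster type is incomplete, and the missing part is wild.
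\end{abstract}
\maketitle

\section{Introduction}
The axial algebras of Monster type $(\al,\bt)$, defined by Hall, Rehren and Shpectorov~\cite{HRS}, are commutative algebras generated by idempotents that behave like the axes of the Griess algebra. The classification of the primitive $2$-generated ones was begun by Rehren~\cite{R}. Their dimension is at most $8$ unless $(\al,\bt)=(2,\frac12)$ (see~\cite{FMS1}), and for this type there is the infinite-dimensional Highwater algebra~\cite{HW,Yabe}. Yabe~\cite{Yabe} treated the symmetric algebras, apart from one case in characteristic $5$. For that case Franchi and Mainardis~\cite{FM} constructed a cover $\h$ of the Highwater algebra, and their Theorem~1 asserts that the relevant algebras of type $(2,\frac12)$ are quotients of $\h$. The quotients of $\h$ were then studied in~\cite{FMM}, and the non-symmetric algebras in~\cite{FMMT}. The classification has since been regarded as complete (see~\cite[Theorem~1.1]{FMM}, \cite{MM}, and~\cite{GS}).

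In this note we show that \cite[Theorem~1]{FM} is not correct as stated, and we replace it with a theorem that needs fewer hypotheses. Where the original conclusion is true, we prove it without symmetry. Where it is false, there are new algebras in such abundance that their classification contains that of all commutative algebras of countable dimension.

We use the terminology of~\cite{HRS,FMS1}. Throughout, $\F$ is a field of characteristic $5$, so that $\frac12=-2$, and algebras are commutative, not necessarily associative, $\F$-algebras. An \emph{axis} of an algebra $V$ is a non-zero idempotent $a$ such that $V$ is the sum of the eigenspaces $V_\xi=V_\xi(a)$ of $\ad_a$ for $\xi\in\{1,0,2,-2\}$, $V_1=\F a$,
$$
V_0V_0\subseteq V_0,\qquad V_0V_2\subseteq V_2,\qquad V_2V_2\subseteq V_1+V_0,
$$
and the linear map $\tau_a$ that negates $V_{-2}$ and fixes $V_1+V_0+V_2$ pointwise is an automorphism (the \emph{Miyamoto involution}). In other words, all our axes are primitive and of Monster type $(2,\frac12)$. The component of $x\in V$ in $V_1$ is written $\lm_a(x)a$.

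Suppose that $V$ is generated by the axes $a_0$ and $a_1$. Put $G:=\langle\tau_{a_0},\tau_{a_1}\rangle$ and $\rho:=\tau_{a_0}\tau_{a_1}$, and let $a_{2i}:=a_0^{\rho^i}$, $a_{2i+1}:=a_1^{\rho^i}$, and $\tau_i:=\tau_{a_i}$ for $i\in\Z$. Then $a_j^{\tau_i}=a_{2i-j}$. For $r\in\Z$ and $m\geq0$, put
$$
s_{r,m}:=a_ra_{r+m}-\tfrac12(a_r+a_{r+m}).
$$
The \emph{axial dimension} $D\leq\infty$ of $V$ is the dimension of the linear span of the $a_i$. We call $V$ \emph{symmetric} if some automorphism interchanges $a_0$ and $a_1$. We shall consider the condition
\begin{equation}\label{star}
\lm_{a_0}(a_1)=\lm_{a_1}(a_0)=1 .
\end{equation}
The hypotheses of~\cite[Theorem~1]{FM} are~(\ref{star}), the equality $\lm_{a_0}(a_2)=1$, and symmetry.

The algebra $\h$, which is spanned by vectors $\hat a_i$ and $\hat s_{r,m}$, is recalled in Section~\ref{H}. There we also attach to each proper ideal $I$ of $\h$ a vector space $Q_I$, whose dimension we call the \emph{rank} of $I$, and an explicit symmetric bilinear map $\omega_I\colon\h\times\h\to\La Q_I$. We can now state our results.

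\begin{theorem}\label{thm1}
Let $V$ be a primitive $2$-generated axial algebra of Monster type $(2,\frac12)$ over a field of characteristic $5$. If $D\geq5$, then $V$ satisfies~{\rm(\ref{star})}. If $V$ satisfies~{\rm(\ref{star})}, then the following hold.
\begin{enumerate}[\rm(i)]
\item The assignment $\hat a_i\mapsto a_i$, $\hat s_{r,m}\mapsto s_{r,m}$ defines a linear map $\pi\colon\h\to V$, whose kernel $I$ is a proper ideal of $\h$.
\item There is a unique linear map $\psi\colon\La Q_I\to V_{-2}(a_0)\cap V_{-2}(a_1)$ such that
$$
\pi(x)\pi(x')=\pi(xx')+\psi(\omega_I(x,x'))\qquad\mbox{for all }x,x'\in\h .
$$
\end{enumerate}
Conversely, every proper ideal $I$ of $\h$ arises in this way from an algebra $V$ for which $\psi$ is injective.
\end{theorem}

We call $I$ the \emph{kernel} of $V$. It is understood that an algebra with a kernel is $2$-generated and satisfies~(\ref{star}).

\begin{theorem}\label{thm2}
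Let $I$ be a proper ideal of $\h$.
\begin{enumerate}[\rm(i)]
\item If $I$ has rank at most $1$, then every algebra with kernel $I$ is isomorphic to $\h/I$.
\item If $I$ has rank at least $2$, then every commutative algebra of at most countable dimension embeds in an algebra $V$ with kernel $I$ that is not isomorphic to any quotient of $\h$. If $I$ is invariant under the automorphism interchanging $\hat a_0$ and $\hat a_1$, then $V$ can be chosen symmetric.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
Let $V$ be a primitive $2$-generated axial algebra of Monster type $(2,\frac12)$ over a field of characteristic $5$ that satisfies~{\rm(\ref{star})}. If $D\leq11$, or if $a_n=a_0$ for some $n$ not divisible by $3$, then $V$ is isomorphic to a quotient of $\h$.

Both conditions are best possible. There are symmetric algebras, with $\lm_{a_i}(a_j)=1$ for all $i,j$, that are not isomorphic to quotients of $\h$, of every axial dimension $D$ with $12\leq D\leq\infty$, and also with exactly $n$ distinct axes $a_i$, for every multiple $n\geq12$ of $3$.
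\end{cor}

\begin{theorem}\label{thm3}
Let $C$ be a commutative algebra of at most countable dimension over a field of characteristic $5$. There is a simple primitive $2$-generated axial algebra $V$ of Monster type $(2,\frac12)$, with $\lm_{a_i}(a_j)=1$ for all $i,j$, such that
\begin{enumerate}[\rm(i)]
\item $V$ has exactly twelve distinct axes $a_i$, $D=12$, and $\dim V=23+2\dim C$;
\item the subalgebra $V_0(a_0)\cap V_0(a_1)$ is isomorphic to $C$;
\item $V$ has no non-zero Frobenius form.
\end{enumerate}
The algebra $V$ can be chosen to be symmetric, and also to be non-symmetric.
\end{theorem}

Note that $C=0$ gives a simple counterexample of dimension $23$ to~\cite[Theorem~1]{FM}. By (iii), the statement that all $2$-generated algebras of Monster type have a Frobenius form (see~\cite[Section~2.1]{MM}) also fails in characteristic $5$. Taking for $C$ the free commutative algebra of countable rank, we get a simple $2$-generated algebra whose only identities are the consequences of commutativity. Over $\F_5$ we get continuum many pairwise non-isomorphic simple algebras, since there are continuum many choices for $C$, while each $V$ contains only countably many pairs of axes. We do not know whether an algebra with $\psi\neq0$ can have a non-degenerate Frobenius form.

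The gap in~\cite{FM} is near the end of the proof of Theorem~1. There the formulas for $s_{0,3h}(s_{1,3k}+s_{2,3k})$ and $s_{1,3h}(s_{0,3k}+s_{2,3k})$ are subtracted, and the term
$$
s_{0,3h}s_{1,3k}-s_{1,3h}s_{0,3k}
$$
is lost. In the notation of Section~\ref{H}, this term is $2\psi(e_h\wedge e_k)$. The construction of $\h$ is not affected, and it is the only result of~\cite{FM} that we use. The induction in Lemma~\ref{induction} follows the strategy of the Claim in that proof, rearranged so as to need neither symmetry nor the value of $\lm_{a_0}(a_2)$.

\section{The algebra $\h$ and the rank of an ideal}\label{H}
As a vector space, $\h$ is generated by the symbols $\hat a_i$ and $\hat s_{r,m}$, for $i,r,m\in\Z$, subject only to
$$
\hat s_{r,0}=0,\qquad \hat s_{r,-m}=\hat s_{r,m},\qquad \hat s_{r,m}=\hat s_{t,m}\ \mbox{ if }\ r\equiv t \bmod \gcd(3,m).
$$
Its multiplication table can be written as follows. The formulas hold for all integer values of the indices.
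\begin{enumerate}
\item[($\h_1$)] $\hat a_i\hat a_j=-2(\hat a_i+\hat a_j)+\hat s_{i,i-j}$.
\item[($\h_2$)] $\hat a_i\hat s_{r,m}=\hat a_{i-m}+\hat a_{i+m}-2\hat a_i-\hat s_{i,m}-\hat s_{r,m}+\hat s_{2i-r,m}$.
\item[($\h_3$)] If $h$ and $k$ are not both divisible by $3$, then
$$\hat s_{r,h}\hat s_{t,k}=2(\hat s_{r,h}+\hat s_{t,k})-2\sum_{l=0}^2(\hat s_{l,h-k}+\hat s_{l,h+k}).$$
\item[($\h_4$)] If $h$ and $k$ are both divisible by $3$, and $s^*_m:=\hat s_{r,m}+\hat s_{t,m}-\hat s_{-r-t,m}$, then
$$\hat s_{r,h}\hat s_{t,k}=2(s^*_h+s^*_k)-s^*_{h-k}-s^*_{h+k}.$$
\end{enumerate}
For $c\in\Z$, the \emph{reflection} $\hat a_i\mapsto\hat a_{c-i}$, $\hat s_{r,m}\mapsto\hat s_{c-r,m}$ is an automorphism of $\h$. The reflection with $c=1$ is denoted by $\hat f$. We use the following result (\cite[Theorem~6]{FM}; see also~\cite[Theorems~1.2 and~1.3]{FMM}).

\begin{quote}
\emph{The algebra $\h$ is generated by $\hat a_0$ and $\hat a_1$. Each $\hat a_i$ is an axis, and its Miyamoto involution $\tau_i$ is the reflection with $c=2i$.}
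\end{quote}

Let $X$, $S$, and $J$ be the linear spans of the vectors $\hat a_i$, of the sums $\hat s_{0,m}+\hat s_{1,m}+\hat s_{2,m}$, and of the differences $\hat s_{r,m}-\hat s_{t,m}$, respectively. Then $\h=X\oplus S\oplus J$. The table shows that $J$ is an ideal, and clearly $1+\rho+\rho^2$ annihilates $J$.

The linear form $\lm$ with $\lm(\hat a_i)=1$ and $\lm(\hat s_{r,m})=0$ is an algebra homomorphism, so it coincides with $\lm_{\hat a_i}$ for every $i$. An ideal contains the eigenspace components of its elements. Hence every ideal is $G$-invariant, and every proper ideal lies in $\ker\lm$. In particular,
\begin{equation}\label{baric}
\mbox{every non-zero quotient of $\h$ has a non-zero homomorphism to $\F$.}
\end{equation}

Let $P$ be a vector space with basis $e_1,e_2,\dots$, and put $e_0:=0$. For $r\in\Z/3\Z$, let $p_r\colon\h\to P$ be the linear map that sends $\hat s_{r,3k}$ to $e_k$, for $k\geq1$, and all the other basis vectors $\hat a_i$, $\hat s_{t,m}$ to $0$. Let $\delta\colon\Z/3\Z\to\F$ be given by $\delta(0)=0$ and $\delta(\pm1)=\pm1$. Define $\omega\colon\h\times\h\to\La P$ by
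$$
\omega(x,x'):=\sum_{r,t\in\Z/3\Z}\delta(t-r)\,p_r(x)\wedge p_t(x').
$$
Thus $\omega(\hat s_{r,3h},\hat s_{t,3k})=\delta(t-r)\,e_h\wedge e_k$, and $\omega$ vanishes on all other pairs of basis vectors. The map $\omega$ is symmetric, because both $\delta$ and $\wedge$ are skew. It vanishes when one of its arguments lies in $X+S$. Moreover, for every reflection $g$,
\begin{equation}\label{anti}
\omega(x^g,x'^g)=-\omega(x,x'),
\end{equation}
and, for all $t$ and all $k\geq 1$,
\begin{equation}\label{om}
\omega(x,\hat s_{t,3k})=\big(p_{t-1}(x)-p_{t+1}(x)\big)\wedge e_k .
\end{equation}

For a proper ideal $I$, put
$$
P_I:=\langle p_r(x)-p_t(x)\mid x\in I,\ r,t\in\Z/3\Z\rangle,\qquad Q_I:=P/P_I,
$$
and let $\omega_I$ be the composite of $\omega$ with $\La P\to\La Q_I$. By~(\ref{om}), the values $\omega(x,x')$ with $x\in I$ span $P_I\wedge P$, which is the kernel of $\La P\to\La Q_I$. In particular, $\omega_I$ may be regarded as a bilinear map on $\h/I$. Its values span $\La Q_I$. Finally, put $D(I):=\dim X/(X\cap I)$.

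\begin{lemma}\label{rank}
A proper ideal $I$ has rank at most $D(I)/6$. If $\hat a_0-\hat a_n\in I$ for some $n$ not divisible by $3$, then $I$ has rank $0$.
\end{lemma}
\begin{proof}
Let $x=\sum_i\xi_i\hat a_i\in X\cap I$ and $j\in\Z$. By ($\h_1$), we have $p_{j+1}(\hat a_jx)=0$, and so
\begin{equation}\label{trace}
p_j(\hat a_jx)=\sum_{k\in\Z}\xi_{j+3k}\,e_{|k|}\in P_I .
\end{equation}
If $D(I)$ is finite, we can choose $x=\sum_{i=0}^b\xi_i\hat a_i$ with $\xi_b\neq0$ and $b\leq D(I)$. For an integer $m>D(I)/6$, take $j=b-3m$. Then $\xi_{j+3k}\neq0$ implies $-m<k\leq m$, so~(\ref{trace}) gives $e_m\in P_I+\langle e_1,\dots,e_{m-1}\rangle$. This proves the first assertion. For the second, apply~(\ref{trace}) to $x=\hat a_0-\hat a_n$ and $j=3m$, to get $e_m\in P_I$ for every $m\geq1$.
\end{proof}

For a positive multiple $n$ of $3$, let $I_n$ be the linear span of the vectors $\hat a_i-\hat a_{i+n}$ and $\hat s_{r,m}-\hat s_{r,m+n}$, for $i,r,m\in\Z$. Since ($\h_1$)--($\h_4$) can be read with indices modulo $n$, this is an ideal, and it is $\hat f$-invariant. The quotient $\h_n:=\h/I_n$ appears in~\cite[Section~10]{FMM}. It has a basis consisting of the images of the $\hat a_i$ with $0\leq i<n$ and of the distinct $\hat s_{r,m}$ with $1\leq m\leq n/2$.

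\begin{lemma}\label{ideals}
The ideal $I_n$ has rank $\lfloor n/6\rfloor$. For every $D$ with $12\leq D\leq\infty$ there is a proper $\hat f$-invariant ideal $I$ of rank at least $2$ with $D(I)=D$.
\end{lemma}
\begin{proof}
The space $P_{I_n}$ is spanned by the vectors $e_{|k|}-e_{|k+n/3|}$, for $k\in\Z$. Hence the images of the $e_k$ with $1\leq k\leq n/6$ form a basis of $Q_{I_n}$.

For $D=\infty$ take $I=0$. Let $D$ be finite. Put $R:=\F[t,t^{-1}]$, and let $\phi\mapsto\bar\phi$ be the involution of $R$ that inverts $t$. For $x\in\h$ define $\phi_x,\eta_x\in R$, linearly in $x$, by
$$
(\phi_x,\eta_x)=(t^i,0)\ \mbox{ if }x=\hat a_i,\qquad (\phi_x,\eta_x)=(0,t^m+t^{-m}-2)\ \mbox{ if }x=\hat s_{r,m}.
$$
Evaluating on basis vectors, we find
\begin{align*}
\phi_{xy}&=-2\big(\phi_x(1)\phi_y+\phi_y(1)\phi_x\big)+\phi_x\eta_y+\phi_y\eta_x,\\
\eta_{xy}&=\phi_x\bar\phi_y+\bar\phi_x\phi_y-2\phi_x(1)\phi_y(1)-\phi_x(1)\eta_y-\phi_y(1)\eta_x-\eta_x\eta_y .
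\end{align*}
The ideal $\mathfrak a$ of $R$ generated by $(t^{12}-1)(t-1)^{D-12}$ is invariant under the involution, and its elements vanish at $1$. Hence $I:=\{x\in I_{12}\mid\phi_x,\eta_x\in\mathfrak a\}$ is an $\hat f$-invariant ideal of $\h$. We have $X/(X\cap I)\cong R/\mathfrak a$, so $D(I)=D$. Since $P_I\subseteq P_{I_{12}}$, the rank of $I$ is at least $2$.
\end{proof}

\section{The twisted algebras}\label{twist}
The constructions in this section rest on one observation: the fusion law does not detect a change of the product by terms that are negated by both Miyamoto involutions.

\begin{lemma}\label{twisting}
Let $a_0$ and $a_1$ be axes of an algebra $A$, not necessarily generating $A$, and let $Y$ be a vector space. Extend $\tau_0$ and $\tau_1$ to $V:=A\oplus Y$ by letting both act as $-1$ on $Y$. Let $\circ$ be a commutative product on $V$ such that, for $i\in\{0,1\}$, $x,x'\in A$, and $y\in Y$,
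\begin{enumerate}[\rm(i)]
\item $\tau_i$ is an automorphism of $(V,\circ)$;
\item $x\circ x'-xx'\in Y$;
\item $a_i\circ x=a_ix$ and $a_i\circ y=-2y$.
\end{enumerate}
Then $a_0$ and $a_1$ are axes of $(V,\circ)$, with Miyamoto involutions $\tau_0$ and $\tau_1$.
\end{lemma}
\begin{proof}
By (iii), $V_\xi(a_i)=A_\xi(a_i)$ for $\xi\in\{1,0,2\}$, and $V_{-2}(a_i)=A_{-2}(a_i)\oplus Y$. So $\tau_i$ is the map that negates $V_{-2}(a_i)$ and fixes the other eigenspaces pointwise, and it is an automorphism by (i). If $x$ and $x'$ are fixed by $\tau_i$, then so is $x\circ x'-xx'$. By (ii) this vector is also negated by $\tau_i$, so it is zero. Therefore the remaining fusion rules are inherited from $A$.
\end{proof}

Now let $I$ be a proper ideal of $\h$ of rank at least $2$. Put $N:=\h/I$, and write $a_i$ and $s_{r,m}$ for the images of $\hat a_i$ and $\hat s_{r,m}$. Choose the following data:
\begin{enumerate}[(a)]
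\item a non-zero linear form $\theta$ on $\La Q_I$;
\item an algebra $B$, which is either $N$ or the algebra $N\oplus\F1$ obtained by adjoining an identity (in which case $\lm(1):=1$);
\item a $G$-invariant vector $\ep\in B$, and a $G$-invariant linear form $\nu$ on $B$ that vanishes on all the $a_i$;
\item a commutative algebra $C$ with a finite (possibly empty) or countable basis $q_1,q_2,\dots$, with coordinate forms $\gamma_1,\gamma_2,\dots$.
\end{enumerate}
Let $A:=B\oplus C$ be the direct sum of algebras. Since $C$ and, if present, $1-a_i$ lie in $A_0(a_i)$, it is immediate that the $a_i$ are axes of $A$. The group $G$ fixes $1$ and acts trivially on $C$. Extend $\lm$ and $\nu$ by zero on $C$, extend the $\gamma_j$ by zero on $B$, and let $\omega_I$ vanish when an argument is $1$ or lies in $C$.

Let $Y$ have a basis consisting of a vector $y_0$ and one vector $y_j$ for each $q_j$. If $d=\dim C$ is finite, put $q_{d+1}:=0$. Define a commutative product on $V:=A\oplus Y$ by the following rules, where $x,x'\in A$.
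\begin{enumerate}
\item[($V_1$)] $x\circ x':=xx'+\theta(\omega_I(x,x'))\,y_0$.
\item[($V_2$)] $x\circ y_0:=(\nu(x)-2\lm(x))\,y_0+\sum_{j\geq1}\gamma_j(x)\,y_j$.
\item[($V_3$)] $x\circ y_j:=-2\lm(x)\,y_j$ for $j\geq1$.
\item[($V_4$)] $y_j\circ y_j:=\ep+q_{j+1}$ for $j\geq0$, and $y_j\circ y_l:=0$ for $j\neq l$.
\end{enumerate}
We extend $\lm$ to $V$ by zero on $Y$.

\begin{lemma}\label{model}
The vectors $a_i$ are axes of $V$, and $\lm_{a_i}=\lm$ for all $i$. The subalgebra $U$ generated by $a_0$ and $a_1$ contains the subspace $N$ and the vector $y_0$. If $\ep\in U$ and $B=N+\F\ep$, then $U=V$, and $V$ is an algebra with kernel $I$. If, in addition, $I$, $\ep$, and $\nu$ are $\hat f$-invariant, then $V$ is symmetric.
\end{lemma}
\begin{proof}
Condition (i) of Lemma~\ref{twisting} follows from~(\ref{anti}) and the $G$-invariance of $\lm$, $\nu$, $\gamma_j$, $\ep$, and $q_j$. Conditions (ii) and (iii) are clear. So $a_0$ and $a_1$ are axes, and hence so are their images $a_i$ under $G$. The description of the eigenspaces in the proof of Lemma~\ref{twisting} gives $\lm_{a_i}=\lm$.

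Since $\tau_0$ and $\tau_1$ are polynomials in $\ad_{a_0}$ and $\ad_{a_1}$, the subalgebra $U$ is $G$-invariant, and so it contains every $a_i$. As $a_i\circ a_j=a_ia_j$, it contains every $s_{r,m}$. Thus $N\subseteq U$, and ($V_1$) gives $y_0\in U$. If $\ep\in U$, then the equalities $q_{j+1}=y_j\circ y_j-\ep$ and $y_{j+1}=q_{j+1}\circ y_0$ show by induction that $C\oplus Y\subseteq U$. If also $B=N+\F\ep$, then $U=V$. The map $\pi$ of Theorem~\ref{thm1} is then the quotient map $\h\to N$, so the kernel is $I$.

Under the last hypothesis, extend $\hat f$ from $N$ to $V$ so that it fixes $1$, is the identity on $C$, and is $-1$ on $Y$. By~(\ref{anti}), this is an automorphism.
\end{proof}

\section{Proofs of the main results}
In the next three lemmas, $V$ is any algebra generated by two axes $a_0$ and $a_1$. For $i,h\in\Z$ and $m\geq0$, put
\begin{gather*}
T_i:=1-2\,\ad_{a_i},\qquad c_{i,m}:=a_{i-m}+a_{i+m}-2a_i,\qquad d_{i,h,m}:=s_{i-h,m}+s_{i+h,m}-2s_{i,m},\\
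\mu_{i,m}:=\lm_{a_i}(c_{i,m})=2\big(\lm_{a_i}(a_{i+m})-1\big).
\end{gather*}
On the eigenspaces $V_1$, $V_0$, $V_2$, $V_{-2}$ of $\ad_{a_i}$, the map $T_i$ acts as $-1$, $1$, $2$, $0$, respectively. When the axis is clear from the context, $x_\xi$ denotes the component of $x$ in $V_\xi$. The first two parts of the following lemma are standard (cf.~\cite{R,FMS1}).

\begin{lemma}\label{basic}
Let $i,r\in\Z$, $m\geq0$, and $h,k\geq1$.
\begin{enumerate}[\rm(i)]
\item $s_{r+m,m}=s_{r,m}$ and $s_{r,m}^{\tau_i}=s_{2i-r,m}$.
\item There are $u\in V_0(a_i)$ and $v\in V_2(a_i)$ such that
$$c_{i,m}=\mu_{i,m}a_i+u+v,\qquad s_{i,m}=T_ic_{i,m}=-\mu_{i,m}a_i+u+2v.$$
Hence $a_is_{i,m}=c_{i,m}-s_{i,m}+2\mu_{i,m}a_i$.
\item If $z:=c_{i,h+k}+c_{i,|h-k|}-2c_{i,h}-2c_{i,k}$, then
$$c_{i,h}c_{i,k}=2T_iz+d_{i,h,h+k}+d_{i,h,|h-k|}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
By the definitions, $s_{i,m}=2T_i(a_{i+m}-a_i)$. The image of $T_i$ is fixed by $\tau_i$, so $s_{i,m}=s_{i,m}^{\tau_i}=s_{i-m,m}$, and (i) follows. The map $T_i$ annihilates $a_{i+m}-a_{i-m}$, and $c_{i,m}$ is fixed by $\tau_i$. This gives (ii). For (iii), note that
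$$
(a_{i+p}-a_i)(a_{i+q}-a_i)=s_{i+p,|p-q|}-s_{i,|p|}-s_{i,|q|}
$$
for all $p,q\in\Z$, and sum over $p=\pm h$ and $q=\pm k$.
\end{proof}

\begin{lemma}\label{small}
If $V$ does not satisfy~{\rm(\ref{star})}, then $D\leq4$.
\end{lemma}
\begin{proof}
Put $\mu:=\mu_{0,1}$ and $\mu':=\mu_{1,1}$. Interchanging $a_0$ and $a_1$ if necessary, we may assume that $\mu'\neq0$. Put
$$
c:=c_{0,1},\qquad s:=s_{0,1},\qquad d:=s_{1,2}-s_{0,2},\qquad z:=c_{0,2}-4c .
$$
By Lemma~\ref{basic}(i), the vectors $s$, $s_{0,2}$, and $s_{1,2}$ lie in the space $V^G$ of fixed points of $G$, and $s=s_{i,1}$ for all $i$. We take components with respect to $a_0$, and write $\equiv$ for congruence modulo $\F a_0$. Write $c=\mu a_0+u+v$ and $s=-\mu a_0+u+2v$ as in Lemma~\ref{basic}(ii), so that $v\equiv s-c$. Then
\begin{align*}
c^2&\equiv u^2+2uv+v^2+4\mu v,\\
cs&\equiv u^2+3uv+2v^2+2\mu v,\\
s^2&\equiv u^2+4uv+4v^2+2\mu v .
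\end{align*}
By the fusion rules, it follows that
\begin{equation}\label{two}
(c^2+cs)_2=\mu v,\qquad s^2\equiv-2(c^2+cs)+2(c^2)_2+\mu v .
\end{equation}
On the other hand, Lemma~\ref{basic} gives $c^2=2T_0z+2d$ and $cs\equiv z+2\mu'c$. Substituting in~(\ref{two}), we get first $d_2=(3\mu-\mu')v$, and then
$$
s^2\equiv-T_0z+d+\mu'c+(3\mu+\mu')v .
$$
Since $T_0z=s_{0,2}-4s$, this says that
$$
s^2=-s_{0,2}+d+(4+3\mu+\mu')s+g\qquad\mbox{for some }g\in2\mu c+\F a_0 .
$$
The same computation for $a_1$ gives
$$
s^2=-s_{1,2}-d+(4+3\mu'+\mu)s+g'\qquad\mbox{for some }g'\in2\mu'c_{1,1}+\F a_1 .
$$
In particular $g'\in V^G$, and so $c_{1,1}\in V^G+\F a_1$.

Comparing the two formulas, we get $g'=g+3d+2(\mu-\mu')s$. Hence
$$
g'_2=2\mu v+3(3\mu-\mu')v+4(\mu-\mu')v=-2\mu'v .
$$
As $g'$ is fixed by $\tau_0$, it follows that $a_0g'\equiv2g'_2\equiv\mu'(s-c)$. But $g'$ is a linear combination of $a_0$, $a_1$, and $a_2$, so $a_0g'\in-2g'+\langle a_0,s,s_{0,2}\rangle\subseteq V^G+\F a_0$. Therefore $c\in V^G+\F a_0$.

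Conjugating by $G$, we see that, for every $i$, some vector in $c_{i,1}+\F a_i$ is fixed by $G$. Its invariance under $\tau_{i+1}$ gives $a_{i-1}-a_{i+3}\in\F(a_i-a_{i+2})$. So every $a_j$ lies in the span of $a_0,a_1,a_2,a_3$.
\end{proof}

\begin{lemma}\label{induction}
Assume that $V$ satisfies~{\rm(\ref{star})}. Then, for all $m\geq0$ and $i,r\in\Z$,
\begin{enumerate}[\rm(i)]
\item $\mu_{i,m}=0$;
\item $s_{r,m}$ depends only on $m$ and on the class of $r$ modulo $\gcd(3,m)$;
\item $a_id_{i,r,m}=0$;
\item $a_is_{r,m}=c_{i,m}-s_{i,m}-s_{r,m}+s_{2i-r,m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $m$, part (iv) follows from (i) and (iii). Indeed,
$$
s_{r,m}=s_{i,m}+\tfrac12d_{i,r-i,m}+\tfrac12(s_{r,m}-s_{2i-r,m}),
$$
where the last term lies in $V_{-2}(a_i)$, and $a_is_{i,m}$ is given by Lemma~\ref{basic}(ii).

We prove (i)--(iii) by induction on $m$. The case $m=0$ is trivial, and the case $m=1$ follows from~(\ref{star}) and Lemma~\ref{basic}(i). Let $m\geq2$, and write $m=h+k$ with $h,k\geq1$. Fix $i$, let $z$ be as in Lemma~\ref{basic}(iii), and put $d:=d_{i,h,m}+d_{i,h,|h-k|}$. Components are taken with respect to $a_i$. Note that $z$ and $d$ are fixed by $\tau_i$, and that $z_1=\mu_{i,m}a_i$ by the inductive hypothesis. By (iv) and (ii) for $k$,
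$$
c_{i,h}s_{i,k}=z+(s_{i+2h,k}+s_{i-2h,k})-(s_{i+h,k}+s_{i-h,k})=z ,
$$
and likewise $c_{i,k}s_{i,h}=z$.

By Lemma~\ref{basic}(ii), we have $c_{i,h}=u+v$, $s_{i,h}=u+2v$, $c_{i,k}=u'+v'$, and $s_{i,k}=u'+2v'$, with $u,u'\in V_0$ and $v,v'\in V_2$. Put $w:=uv'+vu'\in V_2$. Then
\begin{align*}
2T_iz+d=c_{i,h}c_{i,k}&=uu'+w+vv',\\
z=\tfrac12(c_{i,h}s_{i,k}+s_{i,h}c_{i,k})&=uu'-w+2vv',\\
s_{i,h}s_{i,k}&=uu'+2w+4vv'.
\end{align*}
The second line gives $w=-z_2$ and $(vv')_1=-2z_1$. The first line then gives $d_2=d_1=0$, that is, $a_id=0$. Since $a_id_{i,h,|h-k|}=0$ by induction, we obtain $a_id_{i,h,m}=0$ for $1\leq h<m$. By Lemma~\ref{basic}(i), this proves (iii).

The three lines also give
$$
s_{i,h}s_{i,k}=-2(2T_iz+d+z)-2z_2=-T_iz-2d+z_1 ,
$$
that is,
\begin{equation}\label{ss}
s_{i,h}s_{i,k}=2(s_{i,h}+s_{i,k})-2\sum_{l\in\{m,|h-k|\}}(s_{i-h,l}+s_{i,l}+s_{i+h,l})+\mu_{i,m}a_i .
\end{equation}
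Now take $h=2$ if $m\equiv1\bmod3$, and $h=1$ otherwise. Then neither $h$ nor $k$ is divisible by $3$. By the inductive hypothesis, $s_{i,h}$, $s_{i,k}$, and the summand with $l=|h-k|$ do not depend on $i$. So, if $\sigma_i:=s_{i-h,m}+s_{i,m}+s_{i+h,m}$, then $\mu_{i,m}a_i-2\sigma_i$ does not depend on $i$.

Since $\sigma_{i+m}=\sigma_i$, we get $\mu_{i,m}a_i=\mu_{i+m,m}a_{i+m}$. If $\mu_{i,m}\neq0$, then the idempotents $a_i$ and $a_{i+m}$ are proportional, hence equal, and this gives $\mu_{i,m}=0$, a contradiction. This proves (i).

Thus $\sigma_i$ does not depend on $i$, and $\sigma_i=\sigma_{i+h}$ shows that $r\mapsto s_{r,m}$ has period $3h$. It also has period $m$. If $h=1$, this is (ii). If $h=2$, then $m$ is not divisible by $3$, so $2$ is a period. Hence $3s_{i,m}=\sigma_i$ does not depend on $i$, and again (ii) holds.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm1}}.
The first assertion is Lemma~\ref{small}. Assume~(\ref{star}). By Lemma~\ref{induction}(ii), the map $\pi$ is well defined. By ($\h_1$), ($\h_2$), and Lemma~\ref{induction}(iv), we have $\pi(\hat a_ix)=a_i\pi(x)$ for all $x\in\h$. Hence $\pi$ commutes with every $\tau_i$, and maps each eigenspace of $\ad_{\hat a_i}$ into the corresponding eigenspace of $\ad_{a_i}$. The symmetric bilinear map
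$$
\Delta(x,x'):=\pi(x)\pi(x')-\pi(xx')
$$
is therefore $G$-equivariant, vanishes when one argument lies in $X$, and respects the fusion rules of every axis.
\medskip

\noindent{\bf Claim.} {\it If $x\in\h$ is fixed by $\tau_i$, then $\Delta(\hat s_{i,h},x)=0$ for all $h\geq 1$.}
\medskip

\noindent By Lemma~\ref{basic}(ii), applied to $\h$, there are $u\in\h_0(\hat a_i)$ and $v\in\h_2(\hat a_i)$ with $u+v\in X$ and $\hat s_{i,h}=u+2v$. Hence
$$
\Delta(\hat s_{i,h},x)=-\Delta(u,x)=\Delta(v,x).
$$
If $x$ is a $0$-eigenvector for $\ad_{\hat a_i}$, this vector lies in $V_0\cap V_2=0$. If $x$ is a $2$-eigenvector, it lies in $V_2\cap(V_1+V_0)=0$. If $x=\hat a_i$, it is zero as well. The Claim follows.
\medskip

Fix $h,k\geq1$ and put $b_{r,t}:=\Delta(\hat s_{r,h},\hat s_{t,k})$, for $r,t\in\Z/3\Z$. By the Claim and the symmetry of $\Delta$,
$$
b_{r,r}=0,\qquad b_{r,r+1}+b_{r,r-1}=0,\qquad b_{r+1,r}+b_{r-1,r}=0 .
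$$
If $h$ or $k$ is not divisible by $3$, the first equality gives $b_{r,t}=0$ for all $r$ and $t$. In any case
$$
b_{0,1}=-b_{0,2}=b_{1,2}=-b_{1,0}=b_{2,0}=-b_{2,1},
$$
that is, $b_{r,t}=\delta(t-r)b_{0,1}$. Put $n_{h,k}:=\Delta(\hat s_{0,3h},\hat s_{1,3k})$. Then
$$
n_{k,h}=\Delta(\hat s_{1,3h},\hat s_{0,3k})=-n_{h,k},\qquad
n_{h,k}^{\tau_i}=\Delta(\hat s_{2i,3h},\hat s_{2i-1,3k})=-n_{h,k}.
$$
So there is a linear map $\tilde\psi\colon\La P\to V_{-2}(a_0)\cap V_{-2}(a_1)$ with $\tilde\psi(e_h\wedge e_k)=n_{h,k}$, and $\Delta(x,x')=\tilde\psi(\omega(x,x'))$ for all $x,x'\in\h$.

Let $x\in I=\ker\pi$ and $x'\in\h$. Then $\pi(xx')=-\tilde\psi(\omega(x,x'))$. If $x'\in X+S$, this is zero. If $x'\in J$, then $xx'\in J$, so $\pi(xx')$ is annihilated by $1+\rho+\rho^2$. But $\rho$ fixes the image of $\tilde\psi$ pointwise, so again $\pi(xx')=0$. Hence $I$ is an ideal, and it is proper since $\hat a_0\notin I$. Moreover, $\tilde\psi$ vanishes on $\omega(I,\h)$, which spans $P_I\wedge P$. So it induces the required map $\psi$. This map is unique, because the values of $\omega_I$ span $\La Q_I$.

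Conversely, let $I$ be a proper ideal. Put $A:=\h/I$ and $Y:=\La Q_I$, and define a commutative product on $A\oplus Y$ by
$$
x\circ x':=xx'+\omega_I(x,x'),\qquad x\circ y:=-2\lm(x)y,\qquad y\circ y':=0,
$$
for $x,x'\in A$ and $y,y'\in Y$. By~(\ref{anti}), Lemma~\ref{twisting} applies to the images $a_0$, $a_1$ of $\hat a_0$, $\hat a_1$. As in Lemma~\ref{model}, the subalgebra that they generate contains $A$. Hence it contains the values of $\omega_I$, and so it is $A\oplus Y$. This algebra satisfies~(\ref{star}), its kernel is $I$, and $\psi$ is the inclusion of $Y$.
\hfill$\square$
\medskip

\noindent{\it Proof of Theorem~\ref{thm2}}.
If $I$ has rank at most $1$, then $\La Q_I=0$. So $\pi$ is an algebra homomorphism, and it is surjective because its image contains $a_0$ and $a_1$. This proves (i).

For (ii), let $C'$ be the given algebra. Let $C:=\F q_1\oplus C'$, with $q_1C=0$, and let $q_2,q_3,\dots$ be a basis of $C'$. Apply the construction of Section~\ref{twist} with $B=N\oplus\F1$, $\ep=1$, and $\nu=0$. Then
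$$
(y_0\circ y_0)\circ(y_0\circ y_0)=(1+q_1)^2=1,
$$
so $\ep\in U$. By Lemma~\ref{model}, $V$ is an algebra with kernel $I$, and it is symmetric if $I$ is $\hat f$-invariant. It contains $C'$ as a subalgebra.

Let $\chi\colon V\to\F$ be an algebra homomorphism. Since $\chi(a_0)\in\{0,1\}$ and $a_0\circ y_0=-2y_0$, we have $\chi(y_0)=0$. Hence $\chi(1)=0$, and so $\chi(a_i)=\chi(1\circ a_i)=0$ for all $i$. Thus $\chi=0$. By~(\ref{baric}), $V$ is not isomorphic to a quotient of $\h$.
\hfill$\square$
\medskip

\noindent{\it Proof of Corollary~\ref{cor}}.
If $I$ is the kernel of $V$, then $D=D(I)$. By Lemma~\ref{rank}, either hypothesis forces $I$ to have rank at most $1$, and Theorem~\ref{thm2}(i) applies. The examples are obtained by applying Theorem~\ref{thm2}(ii) to the ideals of Lemma~\ref{ideals}. They satisfy $\lm_{a_i}(a_j)=1$ by Lemma~\ref{model}.
\hfill$\square$
\medskip

\noindent{\it Proof of Theorem~\ref{thm3}}.
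Take $I=I_{12}$. The algebra $N=\h_{12}$ has dimension $22$, with a basis consisting of the $a_i$ for $i\in\Z/12\Z$, the $s_{0,m}$ for $m\in\{1,2,4,5\}$, and the $s_{r,3}$ and $s_{r,6}$ for $r\in\Z/3\Z$. The space $Q_I$ has basis $e_1,e_2$, so any non-zero form $\theta$ on $\La Q_I$ is an isomorphism. For $1\leq m\leq6$, let $\nu_m$ be the linear form on $N$ that takes the value $1$ on the basis vectors $s_{r,m}$ and $0$ on all the others. Apply the construction of Section~\ref{twist} with $B=N$, $\nu=\nu_6$, and
$$
\mbox{either}\quad\ep=a_0+a_1+\dots+a_{11}\qquad\mbox{or}\quad\ep=a_0+a_2+\dots+a_{10}.
$$
In both cases $\lm(\ep)\neq0$. By Lemma~\ref{model}, $V$ is generated by the axes $a_0$ and $a_1$, and $\lm_{a_i}=\lm$ for all $i$. Part (i) is clear.

For $x\in N$, let $\xi_i(x)$ be the coefficient of $a_i$ in $x$. By ($\h_1$) and ($\h_2$),
\begin{equation}\label{coef}
\nu_6(a_jx)=\xi_{j+6}(x)-\nu_6(x)\qquad\mbox{for all }j.
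\end{equation}
Moreover, if all the $\xi_i(x)$ vanish, then the component of $a_0x$ in the span of the axes is $\sum_{m=1}^6\nu_m(x)c_{0,m}$. Since $c_{0,1},\dots,c_{0,6}$ are linearly independent, we obtain:
\begin{equation}\label{inJ}
\mbox{if $\xi_i(x)=\xi_i(a_0x)=0$ for all $i$, then $\nu_m(x)=0$ for all $m$.}
\end{equation}

We show that $V$ is simple. Let $Z$ be a proper ideal. If $\lm(Z)\neq0$, then $Z$ contains $a_0$ and $a_1$, which is impossible. So $\lm(Z)=0$. If $x\in Z$ has coefficient $\kappa$ at $y_j$, then $0=\lm(x\circ y_j)=\kappa\lm(\ep)$. Hence $Z\subseteq A$. Now, for $x\in Z$, we have $x\circ y_0\in Z\cap Y=0$. By ($V_2$), this gives $Z\subseteq N\cap\ker\nu_6$. By~(\ref{coef}), all the $\xi_i$ vanish on $Z$, and then, by~(\ref{inJ}), so do all the $\nu_m$. Finally, ($V_1$) and $Z\subseteq N$ give $\omega_I(Z,N)=0$. By~(\ref{om}) with $k=1,2$, the coefficients of $s_{r,3}$ and of $s_{r,6}$ in an element of $Z$ do not depend on $r$. Since $\nu_3$ and $\nu_6$ vanish on $Z$, these coefficients are zero. Thus $Z=0$.

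For (ii), we have $V_0(a_0)\cap V_0(a_1)=C\oplus\big(N_0(a_0)\cap N_0(a_1)\big)$, and $\circ$ induces on $C$ its original product. Let $x\in N$ be annihilated by $a_0$ and $a_1$. Then $x$ is fixed by $G$, so it is annihilated by every $a_j$. By~(\ref{coef}), the $\xi_i(x)$ are all equal. Their sum is $\lm(x)=\lm(a_0x)=0$, so they vanish. By~(\ref{inJ}), $x$ lies in the image of $J$. Hence $3x=x+x^\rho+x^{\rho^2}=0$, and (ii) follows.

For (iii), let $(\,,\,)$ be a Frobenius form on $V$, that is, a bilinear form such that $(x\circ x',x'')=(x,x'\circ x'')$. Distinct eigenspaces of $\ad_{a_i}$ are orthogonal, so
$$
(a_i,x)=(x,a_i)=\lm(x)(a_i,a_i)\qquad\mbox{for all }x\in V.
$$
In particular $(a_0,a_0)=(a_0,a_1)=(a_1,a_1)$, and so $(a_0-a_1,V)=0$. The left radical of the form is therefore a non-zero ideal. Hence it is $V$, and the form is zero.

With the first choice of $\ep$, the algebra $V$ is symmetric by Lemma~\ref{model}. Consider the second choice, and suppose that an automorphism $f$ interchanges $a_0$ and $a_1$. Then $f$ maps $a_i$ to $a_{1-i}$ and $s_{r,m}$ to $s_{1-r,m}$, so it agrees with $\hat f$ on $N$. By ($V_1$) and~(\ref{anti}), it negates $y_0$. Hence it fixes $y_0\circ y_0=\ep+q_1$. Since $f$ preserves $N$ and, by (ii), also $C$, it fixes $\ep$. But $\ep^{\hat f}=a_1+a_3+\dots+a_{11}\neq\ep$. So in this case $V$ is not symmetric.
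\hfill$\square$

\end{document}
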